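\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\G{\mathcal{G}}
\def\gl{\mathfrak{gl}}
\def\YY{\mathrm{Y}(\gl_n)}
\def\la{\lambda}
\def\lap{\bar\lambda}
\def\nup{\bar\nu}
\def\si{\sigma}
\def\Mlm{\Phi^{\la}_{\mu}}
\def\op{\mathrm{op}}

\title{An elementary construction of the irreducible\\
rational representations of Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khoroshkin, Nazarov and Shapiro realized the irreducible rational
representations of the Yangian of $\gl_n$ as images of explicit intertwining
operators. We prove their theorem, including the irreducibility of the images,
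by two short computations with anticommuting variables.
\end{abstract}

%=====================================================================
\setcounter{section}{-1}
\section{Introduction}

Since the work of Cherednik \cite{Ch}, irreducible modules of the Yangian
$\YY$ have been constructed from tensor products of exterior powers of $\CC^n$.
One takes the image of an intertwining operator which reverses the order of the
tensor factors. Khoroshkin, Nazarov and Shapiro \cite{KNS} gave a product
formula for this operator, allowing also the duals of exterior powers as
factors. Their main result \cite[Theorem 3.1]{KNS} says that under a dominance
condition the product is non-zero, is the same for all normal orderings of its
factors, is intertwining, and has an irreducible image. These images are all
the irreducible rational $\YY$-modules.

The proof in \cite{KNS} first treats the polynomial modules and then reduces
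the rational case to them. The intertwining property comes from two families
of Zhelobenko operators \cite{Z} on a localized double coset space, by way of
\cite{KN1,KN2}. Independence of the ordering comes from the braid relations for
these operators. Irreducibility is quoted from \cite{KNP}, which in turn rests
on \cite{KN2} and on the generalized Harish-Chandra isomorphism \cite{KNV}.
For a recent survey of the underlying constructions see \cite{KN3}.

Another known way to irreducibility is to show that the tensor product is
generated by the product of the highest vectors. Akasaka and Kashiwara
\cite{AK} did this for quantum affine algebras with the help of crystal bases.
Nazarov and Tarasov \cite[Proposition 3.1]{NT} obtained cyclicity conditions
for $\YY$ from the action of quantum minors on Gelfand--Zetlin bases. Chari
\cite{C} used a braid group action and the representation theory in rank one.
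Her method was carried over to Yangians by Tan \cite{T}, and by Gautam and
Wendlandt \cite{GW} who expressed the cyclicity condition through poles of the
Drinfeld currents. One can also pass to degenerate affine Hecke algebras
\cite{A}.

The goal of the present article is a proof of the whole theorem which needs
none of these tools. On each tensor factor, whether an exterior power or its
dual, the matrix of generators of $\YY$ acts up to a scalar function as
$u-z+qp$. Here $q$ is a column and $p$ is a row of generators of a Clifford
algebra. So the rational case needs no separate treatment. Our main observation
concerns the ratio $F(u)$ of two blocks of the matrix of generators. Because
$qp$ is a column times a row, adding a tensor factor changes $F(u)$ by a single
term whose poles are visible, see \eqref{step}. The dominance condition says
that these poles miss one particular point, and evaluation at that point gives
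cyclicity. The intertwining property is checked by one commutator calculation.
The other assertions then follow formally, so no braid relations have to be
verified. From representation theory, this proof uses only the fact that
exterior powers and their duals are irreducible highest weight $\gl_n$-modules.

Let us say what is borrowed. Neither of our Propositions \ref{exchange} and
\ref{cyclic} is claimed as a new statement; the contribution lies in their
proofs. Versions of the first are in \cite{TV,KN1,TU}, and a quantum version is
in \cite{DF}. For the second, the closest works are \cite{NT} and \cite{GW},
and the idea that poles govern cyclicity is taken from the latter. Splitting
off one tensor factor at a time, and passing from cyclicity to irreducibility
by duality, are standard since \cite{AK,NT}. The matrix $F(u)$ occurs in the
block Gauss decomposition \cite{BK}, and \eqref{step} is an instance of the
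Sherman--Morrison device of linear algebra. The classification is deduced
from the main theorem essentially as in \cite{KNS}, with the fusion of vector
modules from \cite{KRS}. We include that deduction for completeness.

The plan is as follows. In Section 1 we fix the notation and state the
classification. In Section 2 we state the main theorem and the two propositions
behind it. Section 3 contains the proofs.

%=====================================================================
\section{Basic results}

\subsection{}

The Yangian $\YY$ is generated over $\CC$ by the coefficients of the series
$T_{ij}(u)=\delta_{ij}+T_{ij}^{(1)}u^{-1}+T_{ij}^{(2)}u^{-2}+\ldots$ with
$i,j=1,\dots,n$, subject to the relations
$$
(u-v)\,[T_{ij}(u),T_{kl}(v)]=T_{kj}(u)T_{il}(v)-T_{kj}(v)T_{il}(u).
$$
Let $T(u)$ be the matrix with the entries $T_{ij}(u)$. Tensor products of
modules are defined by the comultiplication
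$T_{ij}(u)\mapsto\sum_k T_{ik}(u)\otimes T_{kj}(u)$. The elements
$T_{ij}^{(1)}$ span a copy of $\gl_n$, which acts on tensor products in the
usual way. Pulling back through the automorphism
$\omega\colon T_{ij}(u)\mapsto T_{ji}(-u)$ reverses the order of tensor factors.

\subsection{}

Let $\G_n$ be the Grassmann algebra on $x_1,\dots,x_n$ with the left
derivations $\partial_1,\dots,\partial_n$. Its component of degree $d$ is
$\Lambda^d(\CC^n)$. For $0\le d\le n$ and $z\in\CC$ this component carries two
$\YY$-module structures $\Phi^d_z$ and $\Phi^{-d}_z$, given respectively by
\begin{equation}\label{action}
T_{ij}(u)\mapsto\delta_{ij}+\frac{x_i\partial_j}{u-z}
\qquad\text{and}\qquad
T_{ij}(u)\mapsto\delta_{ij}-\frac{x_j\partial_i}{u-z+1}
=\frac{(u-z)\,\delta_{ij}+\partial_ix_j}{u-z+1}\,.
\end{equation}
Both are irreducible over $\gl_n$, with the highest vectors $v_d=x_1\cdots x_d$
and $v_{-d}=x_{n-d+1}\cdots x_n$. Following \cite{KNS}, call a module
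\emph{rational} if it is a subquotient of a tensor product of modules
$\Phi^{\pm1}_z$, and \emph{polynomial} if the modules $\Phi^1_z$ suffice.
The empty tensor product is the trivial module.

Throughout, $\la,\mu\in\CC^m$ are such that the $\nu_a=\la_a-\mu_a$ are integers
with $|\nu_a|\le n$. They determine a \emph{standard} module and a vector in it,
$$
\Mlm=\Phi^{\nu_1}_{\mu_1}\otimes\dots\otimes\Phi^{\nu_m}_{\mu_m},
\qquad
v=v_{\nu_1}\otimes\dots\otimes v_{\nu_m}.
$$
Put $\theta_a=0$ if $\nu_a\ge0$ and $\theta_a=1$ if $\nu_a<0$. Then put
$\nup_a=\nu_a+n\theta_a$ and $\lap_a=\mu_a+\nup_a$. The sequence $\lap$ is
\emph{dominant} if $\lap_a-\lap_b\ne-1,-2,\ldots$ for all $a<b$.

\subsection{}\label{drinfeld}

The classification is stated in terms of the following parametrization
\cite{D}, see also \cite[Chapter 3]{M}. It will not be used in the proof of the
main theorem. An irreducible finite-dimensional $\YY$-module has exactly one
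line annihilated by all $T_{ij}(u)$ with $i<j$. The eigenvalues $A_i(u)$ of
$T_{ii}(u)$ on this line determine the module up to isomorphism. Moreover,
$A_i(u)/A_{i+1}(u)=P_i(u+1)/P_i(u)$ for unique monic polynomials
$P_1(u),\dots,P_{n-1}(u)$. The next result is \cite[Theorem 1.2]{KNS}.
Its proof is in Subsection \ref{pf-class}.

\begin{theorem}\label{class}
An irreducible finite-dimensional $\YY$-module is polynomial, respectively
rational, if and only if $A_n(u)=Q_n(u+1)/Q_n(u)$ for some non-zero polynomial,
respectively rational, function $Q_n(u)$.
\end{theorem}

%=====================================================================
\section{Polynomial and rational modules}

\subsection{}

Let $\G_{mn}$ be the Grassmann algebra on the variables $x_{ai}$ with
$1\le a\le m$ and $1\le i\le n$, and let $\partial_{ai}$ be its left
derivations. Denote by $V\subset\G_{mn}$ the subspace of degree $|\nu_a|$ in
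$x_{a1},\dots,x_{an}$ for every $a$. Substituting these variables for
$x_1,\dots,x_n$ in the $a$th tensor factor and multiplying the results, we get
a linear bijection $G_{|\nu|}\colon\Mlm\to V$. Let $\si_0$ denote the reversal
of sequences of length $m$, and also the automorphism
$x_{ai}\mapsto x_{m+1-a,i}$ of $\G_{mn}$.

Put $(q_{ai},p_{ai})=(x_{ai},\partial_{ai})$ if $\nu_a\ge0$, and
$(q_{ai},p_{ai})=(\partial_{ai},x_{ai})$ if $\nu_a<0$. In either case
$q_{ai}p_{ai}+p_{ai}q_{ai}=1$, and all other anticommutators vanish. Define
$$
D_{ab}=\sum_{i=1}^nq_{ai}\,p_{bi}.
$$
The space $V$ is the joint eigenspace of the $D_{aa}$ with the eigenvalues
$\nup_a$. For $a\ne b$ and $t\ne-1,-2,\ldots$ put
$$
R_{ab}(t)=\sum_{r\ge0}c_r\,D_{ab}^{\,r}D_{ba}^{\,r}
\qquad\text{where}\qquad
c_r=\frac{(-1)^r}{r!\,(t+1)\cdots(t+r)}\,.
$$
This sum is finite, and it preserves $V$. Now let $\lap$ be dominant.
For $a<b$ put
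$$
Z_{ab}=
\begin{cases}
R_{ba}(\lap_a-\lap_b)&\text{if }\ \nup_a\ge\nup_b,\\
R_{ab}(\mu_a-\mu_b)&\text{if }\ \nup_a<\nup_b.
\end{cases}
$$
These are the operators $X_{ab}^{\lap\,\varepsilon}$ and
$Y_{ab}^{\mu\,\varepsilon}$ of \cite{KNS}. The second is defined because in that
case $\mu_a-\mu_b$ exceeds $\lap_a-\lap_b$ by a positive integer. An ordering of
the pairs $(a,b)$ with $a<b$ is \emph{normal} if $(a,c)$ lies between $(a,b)$
and $(b,c)$ whenever $a<b<c$. Let $Z$ be the product of all $Z_{ab}$ in a normal
ordering. Set
$$
I^\la_\mu=(-1)^{\bar N}\,G_{\si_0|\nu|}^{-1}\,\si_0\,Z\,G_{|\nu|}
\colon\ \Mlm\to\Phi^{\si_0(\la)}_{\si_0(\mu)}
\qquad\text{where}\qquad
\bar N=\sum_{a<b}\nup_a\nup_b.
$$
Here is the main theorem \cite[Theorem 3.1]{KNS}. Its polynomial case, where
all $\nu_a\ge0$, is \cite[Proposition 2.1]{KNS}.

\begin{theorem}\label{main}
Suppose that $\lap$ is dominant. Then:

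(i) $I^\la_\mu\ne0$;

(ii) all normal orderings give the same operator $I^\la_\mu$;

(iii) $I^\la_\mu$ is a homomorphism of\/ $\YY$-modules;

(iv) its image $\Psi^\la_\mu$ is an irreducible $\YY$-module.
\end{theorem}

\begin{corollary}\label{exhaust}
Up to isomorphism, the irreducible rational modules are exactly the
$\Psi^\la_\mu$ with dominant $\lap$. The irreducible polynomial modules are
exactly those obtainable with all $\nu_a\ge0$.
\end{corollary}

\subsection{}\label{model}

Let $K_{ab}$ be the $n\times n$ matrix whose $(i,j)$ entry is $q_{ai}p_{bj}$.
Scalars and operators will be regarded as multiples of the identity matrix. Put
$$
L_a=u-\mu_a+K_{aa},\qquad L=L_1\cdots L_m,\qquad L^{\op}=L_m\cdots L_1,
$$
and let $g(u)=\prod_a(u-\mu_a+\theta_a)$. Identify $\Mlm$ with $V$ by
$G_{|\nu|}$. Then $v$ is a monomial, and by \eqref{action} the matrix $g(u)T(u)$
acts on $V$ as $L$. Identify the target of $I^\la_\mu$ with the same vector
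space by $\si_0^{-1}G_{\si_0|\nu|}$, and denote the resulting module by
$V^{\op}$. On it $g(u)T(u)$ acts as $L^{\op}$. Our operator $I^\la_\mu$ becomes
$(-1)^{\bar N}Z\colon V\to V^{\op}$. For either sign of $\nu_a$ we have
\begin{equation}\label{vacuum}
q_{ai}\,v=0\quad\text{if}\quad i\le\nup_a,
\qquad\qquad
p_{ai}\,v=0\quad\text{if}\quad i>\nup_a.
\end{equation}
In Subsection \ref{pf-main} we derive Theorem \ref{main} from the next two
propositions. They are proved in Subsections \ref{pf-exchange} to
\ref{pf-cyclic}.

\begin{prop}\label{exchange}
If $\lap$ is dominant and $a<b$, then $Z_{ab}L_aL_b=L_bL_aZ_{ab}$ on $V$.
\end{prop}

\begin{prop}\label{cyclic}
If $\lap$ is dominant, then $v$ generates the $\YY$-module $\Mlm$.
\end{prop}

%=====================================================================
\section{The proofs}

\subsection{}\label{pf-exchange}

We begin with Proposition \ref{exchange}. Equip $\G_{mn}$ with the symmetric
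bilinear form for which the ordered monomials are orthonormal. It is
non-degenerate on $V$. The adjoint of $q_{ai}$ is $q_{ai}^*=p_{ai}$. For a
matrix $X$ of operators put $(X^*)_{ij}=(X_{ji})^*$, and call $X$
\emph{symmetric} if $X^*=X$. The involution $*$ reverses products, and
$$
K_{ab}^*=K_{ba},\qquad D_{ab}^*=D_{ba},\qquad L_a^*=L_a,\qquad Z_{ab}^*=Z_{ab}.
$$
So we have to show that $Z_{ab}L_aL_b$ is symmetric on $V$.

Write $1,2$ for $a,b$ and put $e=D_{12}$, $f=D_{21}$. We have
$[f,q_{1i}]=q_{2i}$ and $[f,p_{2i}]=-p_{1i}$, while $f$ commutes with $q_{2i}$
and $p_{1i}$. Therefore
\begin{equation}\label{comm}
[f,K_{11}]=-[f,K_{22}]=K_{21},\qquad
[f,K_{12}]=K_{22}-K_{11},\qquad [f,K_{21}]=0.
\end{equation}
Taking traces gives the same relations with $D$ in place of $K$. These
relations and their adjoints show that the two matrices
$$
K=K_{11}+K_{22},\qquad
\Omega=K_{11}D_{11}+K_{22}D_{22}+K_{12}f+K_{21}e
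$$
are symmetric and commute with $e$ and $f$. Hence $Z_{12}K$ and $Z_{12}\Omega$
are symmetric. Put
$$
\Theta_{12}(t)=(t+1)K_{11}-K_{12}f,\qquad
\Theta_{21}(t)=(t+1)K_{22}-K_{21}e.
$$
The $(i,j)$ entry of $K_{11}K_{22}$ is $-q_{1i}fp_{2j}$, so that
$K_{11}K_{22}=K_{11}-K_{12}f$. This gives the first of the equalities below.
The second holds on $V$, because $D_{aa}=\nup_a$ there:
\begin{align*}
L_1L_2&=(u-\mu_1)(u-\mu_2+K)+\Theta_{12}(\mu_1-\mu_2),\\
\Theta_{12}(\mu_1-\mu_2)&=(\lap_1-\mu_2+1)K-\Omega-\Theta_{21}(\lap_1-\lap_2).
\end{align*}
It is therefore enough to show that $R_{12}(t)\Theta_{12}(t)$ and
$R_{21}(t)\Theta_{21}(t)$ are symmetric. These two claims differ only by
exchanging the indices $1$ and $2$. By \eqref{comm},
$$
f^r\,\Theta_{12}(t)=\bigl((t+r+1)K_{11}-rK_{22}-K_{12}f\bigr)f^r
+r(t+r)K_{21}f^{r-1},
$$
where the last term is absent for $r=0$. As $r(t+r)\,c_r=-c_{r-1}$, we obtain
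$$
R_{12}(t)\,\Theta_{12}(t)=\sum_{r\ge0}c_r\,
e^r\bigl((t+r+1)K_{11}-rK_{22}-K_{12}f-eK_{21}\bigr)f^r.
$$
Every summand here is symmetric. This proves Proposition \ref{exchange}.

\subsection{}\label{pf-poles}

In this subsection $\lap$ is arbitrary. Fix $d\in\{0,\dots,n\}$. Split the first
$d$ columns of $L$ into the upper $d\times d$ block $B$ and the lower block $C$.
Regard $B$ as an operator on $(\Mlm)^{\oplus d}$. It is a polynomial in $u$ with
the leading term $u^m$, so it is invertible for all but finitely many $u\in\CC$.
Thus we have a rational function of $u$,
$$
F=C\,B^{-1}.
$$
Its entries $F_{ik}$, where $k\le d<i$, are operators on $\Mlm$.

\begin{lemma}\label{poles}
If $z$ is a pole of $F$, then $z+d-\lap_a$ is a negative integer for some $a$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=0$ then $F=0$. Otherwise write
$\Mlm=\Phi^{\nu_1}_{\mu_1}\otimes W$. Let $L^W,B^W,F^W$ be the matrices
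attached to the standard module $W$ and the same $d$. Let $(q_i,p_i)$ be the
operators $(x_i,\partial_i)$ or $(\partial_i,x_i)$ on $\G_n$, according to
whether $\nu_1\ge0$ or $\nu_1<0$. They act on the first factor of the ordinary
tensor product $\G_n\otimes W$, and so commute with all operators on $W$. Let
$U_s\subset\G_n$ be the subspace where $q_1p_1+\dots+q_np_n$ acts as $s$.
The space of $\Phi^{\nu_1}_{\mu_1}$ is $U_{\nup_1}$.

Form the column $q$ of the $q_i$ and the row $p$ of the $p_i$. Let $q',p'$
consist of their first $d$ entries, and $q'',p''$ of the rest. Put $t=u-\mu_1$.
Then $L=(t+qp)L^W$, whence
$$
\begin{pmatrix}B\\C\end{pmatrix}
=(t+qp)\begin{pmatrix}1\\F^W\end{pmatrix}B^W
=\begin{pmatrix}t+q'\psi\\tF^W+q''\psi\end{pmatrix}B^W
\qquad\text{where}\qquad\psi=p'+p''F^W.
$$
In particular, $t+q'\psi$ is invertible for generic $u$, and
\begin{equation}\label{ratio}
F\,(t+q'\psi)=tF^W+q''\psi.
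\end{equation}
The row $\psi$ maps $(U_{\nup_1}\otimes W)^{\oplus d}$ to
$U_{\nup_1-1}\otimes W$, and the column $q'$ maps in the opposite direction.
Multiplying them in the other order, we get an operator on
$U_{\nup_1-1}\otimes W$,
$$
t+\psi q'=t+d-H+\sum_{k\le d<i}p_iq_k\otimes F^W_{ik}
\qquad\text{where}\qquad H=q_1p_1+\dots+q_dp_d.
$$
Each $q_ip_i$ is diagonal in the basis of monomials, with entries $0$ and $1$.
So the eigenvalues $s$ of $H$ on $U_{\nup_1-1}$ are integers less than $\nup_1$.
The sum over $k$ and $i$ raises the eigenvalue of $H$ by one. Hence $t+\psi q'$
is triangular, with the diagonal entries
$$
t+d-s=(u+d-\lap_1)+(\nup_1-s).
$$
Its inverse is thus regular at every $u$ where $F^W$ is regular and
$u+d-\lap_1$ is not a negative integer. Now rewrite \eqref{ratio} as
$(F-F^W)(t+q'\psi)=(q''-F^Wq')\,\psi$. Since
$\psi\,(t+q'\psi)=(t+\psi q')\,\psi$, we get
\begin{equation}\label{step}
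F=F^W+(q''-F^Wq')\,(t+\psi q')^{-1}\,\psi.
\end{equation}
So $F$ is regular at all those $u$ too, which completes the induction step.
\end{proof}

\subsection{}\label{pf-cyclic}

We now prove Proposition \ref{cyclic} by induction on $m$, the case $m=0$ being
trivial. Keep the notation of the last proof and choose $d=\nup_1$. Let $M$ be
the submodule of $\Mlm$ generated by $v$. Put $y=v_{\nu_1}$ and
$$
W_0=\{\,w\in W: y\otimes w\in M\,\}.
$$
We will show that $W_0$ is a submodule of $W$. As in \eqref{vacuum}, we have
$q_iy=0$ for $i\le d$, and $p_iy=0$ for $i>d$. In particular,
$q_ip_k\,y=\delta_{ik}\,y$ for $i\le d$.

Let $w\in W_0$ and $k\le d<i$. Take the column of height $d$ with $y\otimes w$
in the $k$th place and zeroes elsewhere. The row $\psi$ maps it to
$p_ky\otimes w$, so $t+q'\psi$ multiplies it by $t+1$. Applying \eqref{ratio} to
this column gives
$$
(t+1)\,F_{ik}\,(y\otimes w)=t\,y\otimes F^W_{ik}\,w+q_ip_k\,y\otimes w.
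$$
The left hand side lies in $M$ for generic $u$. Indeed, $B$ preserves the
finite-dimensional space $M^{\oplus d}$, hence so does $B^{-1}$, and the entries
of $C$ preserve $M$. Next, $\mu_1+d-\lap_a=\lap_1-\lap_a$ is not a negative
integer for any $a>1$, by dominance. By Lemma \ref{poles} the function $F^W$ is
regular at $u=\mu_1$. Letting $t\to0$ we conclude that
\begin{equation}\label{lower}
q_ip_k\,y\otimes W_0\subset M\qquad\text{for}\qquad k\le d<i.
\end{equation}

For any $j$, the equality $L=(t+qp)L^W$ gives
\begin{align*}
L_{ij}\,(y\otimes w)&=(t+1)\,y\otimes L^W_{ij}\,w&&\text{if}\quad i\le d,\\
L_{ij}\,(y\otimes w)&=t\,y\otimes L^W_{ij}\,w
+\sum_{k\le d}q_ip_k\,y\otimes L^W_{kj}\,w&&\text{if}\quad i>d.
\end{align*}
By the first line, $W_0$ is preserved by the $L^W_{ij}$ with $i\le d$. Then the
sum over $k$ in the second line lies in $M$ by \eqref{lower}. So $W_0$ is
preserved by the $L^W_{ij}$ with $i>d$ as well.

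Thus $W_0$ is a submodule. It contains $v_{\nu_2}\otimes\dots\otimes v_{\nu_m}$,
so $W_0=W$ by the induction hypothesis. Finally, the vectors
$x\in\Phi^{\nu_1}_{\mu_1}$ with $x\otimes W\subset M$ form a $\gl_n$-submodule,
since $Ex\otimes w=E(x\otimes w)-x\otimes Ew$ for $E\in\gl_n$. This submodule
contains $y$, so it is the whole of $\Phi^{\nu_1}_{\mu_1}$. Hence $M=\Mlm$, and
Proposition \ref{cyclic} is proved.

\subsection{}\label{pf-main}

We can now prove Theorem \ref{main}. By Subsection \ref{model} we may work with
$Z\colon V\to V^{\op}$.

(i) Let $a\ne b$ and $\nup_a\ge\nup_b$. Every index $i$ satisfies $i\le\nup_a$
or $i>\nup_b$, so $D_{ab}\,v=0$ by \eqref{vacuum}. Hence in each factor of $Z$
all the terms with $r>0$ annihilate $v$. Thus $Zv=v$.

(iii) We move the factors of $Z$ through $L_1\cdots L_m$ one at a time, starting
with the rightmost factor. Let $S$ be the set of pairs labelling the factors
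already moved. For $a<b$, say that $b$ precedes $a$ if $(a,b)\in S$, and that
$a$ precedes $b$ otherwise. This is a total order. Indeed, a cycle on $a<b<c$
would mean that $S$ or its complement contains $(a,b)$ and $(b,c)$ but not
$(a,c)$, contrary to normality. Suppose that the matrices $L_c$ now stand in
this order, as they do for empty $S$. Adding the next pair $(a,b)$ to $S$
changes only one comparison, so $L_a$ stands immediately before $L_b$. The
operator $Z_{ab}$ commutes with all the other $L_c$, and it exchanges these two
by Proposition \ref{exchange}. At the end we get $ZL=L^{\op}Z$, as required.

(ii) For every normal ordering, $Z$ is a homomorphism $V\to V^{\op}$ with
$Zv=v$. By Proposition \ref{cyclic} there is at most one such homomorphism.

(iv) Let $M\subset V^{\op}$ be any non-zero submodule. Since $L^*=L^{\op}$, its
orthogonal complement is a proper submodule of $V$. By Proposition \ref{cyclic}
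this complement does not contain $v$. So the monomial $v$ occurs with a non-zero
coefficient in some element of $M$. All monomials are weight vectors for
$\gl_n$, and $v$ spans its weight space, being the product of the highest
vectors. Hence $v\in M$. But the image of $Z$ is generated by $Zv=v$, again by
Proposition \ref{cyclic}. This image is therefore contained in every non-zero
submodule of $V^{\op}$, and so is irreducible. Theorem \ref{main} is proved.

\subsection{}\label{pf-class}

It remains to prove Theorem \ref{class} and Corollary \ref{exhaust}. First we
check that $\Mlm$ is rational, and is polynomial if all $\nu_a\ge0$. For
$2\le d\le n$, multiplication in $\G_n$ is a surjective homomorphism
$\Phi^1_z\otimes\Phi^{d-1}_{z+1}\to\Phi^d_z$. Indeed, with $t=u-z$ it maps
$t(t-1)\,T_{ij}(u)(x_l\otimes w)$ to
$$
\bigl(t(t-1)\delta_{ij}x_l+t\,x_lx_i\partial_j+(t-1)\delta_{jl}x_i
+x_ix_l\partial_j\bigr)w
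=(t-1)(t\delta_{ij}+x_i\partial_j)\,x_lw.
$$
So $\Phi^d_z$ is a quotient of $\Phi^1_z\otimes\dots\otimes\Phi^1_{z+d-1}$. The
pullback of $\Phi^d_z$ through $\omega$ is $\Phi^{-d}_{1-z}$, which gives the
corresponding fact for negative superscripts. The claim about $\Mlm$ follows.

Next take any standard module and fix $i$. For a monomial in $V$ let
$\kappa_a\in\{0,1\}$ be the eigenvalue of $q_{ai}p_{ai}$ on it. Consider the sum
$$
L_{ii}=\sum_{k_1,\dots,k_{m-1}}(L_1)_{ik_1}(L_2)_{k_1k_2}\cdots(L_m)_{k_{m-1}i}.
$$
Take a summand with some $k_a\ne i$, and the least such $a$. This summand keeps
$\kappa_1,\dots,\kappa_{a-1}$ and raises $\kappa_a$. Hence $T_{ii}(u)$ is
triangular for the lexicographic order on the sequences
$(\kappa_1,\dots,\kappa_m)$, and its diagonal entries are
\begin{equation}\label{eigen}
\prod_a\frac{u-\mu_a+\kappa_a}{u-\mu_a+\theta_a}=\frac{Q(u+1)}{Q(u)}
\qquad\text{where}\qquad
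Q(u)=\prod_a(u-\mu_a)^{\kappa_a-\theta_a}.
\end{equation}
The series $A_n(u)$ of any irreducible subquotient is one of these entries for
$i=n$. If all $\theta_a=0$ then $Q(u)$ is a polynomial. Taking all $\nu_a=\pm1$
we obtain the necessity of the condition in Theorem \ref{class}.

Now let $\lap$ be dominant. By comparing $\gl_n$-weights, $T_{ij}(u)\,v=0$ for
$i<j$, and $v$ is an eigenvector of $T_{ii}(u)$. The eigenvalue is \eqref{eigen}
where $\kappa_a=1$ exactly when $\nup_a\ge i$. The image of $v$ in
$\Psi^\la_\mu$ is not zero, so for this module
\begin{equation}\label{data}
P_i(u)=\prod_{a\,:\,\nup_a=i}(u-\mu_a),\qquad
Q_n(u)=\prod_{a\,:\,\nu_a=n}(u-\mu_a)\prod_{a\,:\,\nu_a<0}(u-\mu_a)^{-1}.
\end{equation}

Finally, take an irreducible module $\Psi$ satisfying the condition of Theorem
\ref{class}. After rescaling, write $Q_n=P_n/P_{-n}$ with monic polynomials
$P_n$ and $P_{-n}$, choosing $P_{-n}=1$ if $Q_n$ is a polynomial. Let
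$(\nu_a,\mu_a)$ run through the pairs $(i,z)$ where $i\in\{1,\dots,n,-n\}$ and
$z$ is a root of $P_i$, counted with multiplicity. Number these pairs so that
the real parts of the $\lap_a$ do not increase. Then $\lap$ is dominant. By
\eqref{data} and Subsection \ref{drinfeld}, the module $\Psi$ is isomorphic to
$\Psi^\la_\mu$. The latter is a quotient of $\Mlm$. So it is rational, and it is
polynomial if $P_{-n}=1$, as then all $\nu_a>0$. This proves the sufficiency in
Theorem \ref{class}. Together with the necessity, it also proves Corollary
\ref{exhaust}.

%=====================================================================
\end{document}
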